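\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[mathcal]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ch}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\title{$G$-continuous functions by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glasner and Weiss that, for a
boolean action of a Polish group $G$:
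(i) The stable sets and the $G$-continuous functions generate the same
$\sig$-algebra.
(ii) A spatial model exists exactly when this is the whole
$\sig$-algebra.
(iii) The action is whirly exactly when all its spatial factors are
trivial.
The original construction of a binary tree of sets is replaced by a
single sequence of functions, each the average of the previous one and
the supremum of its small translates.
\end{abstract}
\maketitle

The main theorem of Glasner and Weiss \cite[Theorem 2.9]{GW} describes
the largest spatial factor of a boolean action in terms of stable sets.
Its best known consequence is that an action which is not whirly has a
nontrivial spatial factor. The difficulty lies in producing a
$G$-continuous function from a set. In \cite{GW} this takes five
preparatory results on stable sets, followed by an induction, modelled
on Urysohn's lemma, which builds the level sets of the function one
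dyadic rational at a time. We know of no other proof in print; the later
works \cite{P} and \cite{HS} quote the result.

Here the function is the limit of the recursion
$$
f_{n+1}=\tfrac12\Bigl(f_n+\sup_{v\in V_{n+1}} vf_n\Bigr),
$$
where the $V_n$ are neighborhoods of the identity with
$V_{n+1}^2\subset V_n$. One inequality gives both the convergence of
this sequence and the $G$-continuity of its limit. No preparation on
stable sets is needed, and no invariant metric on $G$.

Section one contains definitions. In Section two we analyze the
recursion and prove that the two $\sig$-algebras agree. A reader who
accepts the criterion of Glasner, Tsirelson and Weiss \cite{GTW} for
spatial models, as is done in \cite{GW}, needs nothing further for the
main theorem. In Section three we prove that criterion as well, using
stable sets in place of the Becker--Kechris embedding theorem, and deduce
the results on whirly actions and L\'evy groups. The applications and
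examples in Sections 3--6 of \cite{GW} are not treated.

\section{Introduction}

Throughout, $G$ is a Polish group with identity $e$, and $(X,\Xcal,\mu)$
is a standard Borel probability space. Sets and functions on $X$ are
taken modulo null sets, and functions are real valued.

We fix a \emph{boolean action} of $G$, that is, an action by
automorphisms of the measure algebra $(\Xcal,\mu)$ such that
$g\mapsto gA$ is continuous for each $A\in\Xcal$. Put
$gf=f\circ g^{-1}$, so that $g\ch_A=\ch_{gA}$. Each $g$ preserves the
algebraic operations, the order and the norm $\|\cdot\|$ of
$L^\infty(\mu)$, and $g\mapsto gf$ is continuous for the $L^1$ norm.
A \emph{factor} is a $G$-invariant sub $\sig$-algebra of $\Xcal$.

The following notions come from \cite{GTW}.

\begin{defn}
\mbox{ }

(a) A factor is \emph{spatial} if it is equivariantly isomorphic to the
measure algebra of $(Y,\nu)$, where $Y$ is a standard Borel space with a
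Borel action $G\times Y\to Y$ and $\nu$ is an invariant probability
measure. Such a $(Y,\nu)$ is a \emph{spatial model} of the factor.

(b) A function $f\in L^\infty(\mu)$ is \emph{$G$-continuous} if
$\|gf-f\|\to0$ as $g\to e$. We write $\Dcal$ for the $\sig$-algebra these
functions generate.

(c) The action is \emph{whirly} if, whenever $\mu(A),\mu(B)>0$, there
are elements $g$ arbitrarily close to $e$ with $\mu(gA\cap B)>0$.
\end{defn}

The $G$-continuous functions form a closed subalgebra of
$L^\infty(\mu)$. It is invariant because
$\|ugf-gf\|=\|g^{-1}ugf-f\|$, so $\Dcal$ is a factor.

In Section three we will need two textbook facts about Borel sets.
Part (a) is due to Montgomery and Novikov \cite[16.1]{K}. Part (b) is the
Lusin--Souslin theorem \cite[15.2]{K}, applied to an injection of $Y$
into $\{0,1\}^{\N}$.

\begin{thm}\label{borel}
Let $Y$ be a standard Borel space.

\textup{(a)}
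If $W$ is a Polish space and $E\subset W\times Y$ is Borel, then the set
of $y$ for which $\{w:(w,y)\in E\}$ is comeager in $W$ is Borel.

\textup{(b)}
A countable family of Borel sets which separates the points of $Y$
generates its Borel $\sig$-algebra.
\end{thm}

\section{Stable sets and $G$-continuous functions}

For an open neighborhood $U$ of $e$ and $f\in L^\infty(\mu)$ let
$$
Uf=\sup_{u\in U'}uf,
$$
where $U'$ is a countable dense subset of $U$. By $L^1$-continuity,
$uf\le Uf$ for every $u\in U$. Hence $Uf$ is the least upper bound of
$\{uf:u\in U\}$ in $L^\infty(\mu)$, whichever $U'$ was chosen. Since $G$
acts by linear order automorphisms, this description gives
\begin{gather}
U\Bigl(\frac{f+h}{2}\Bigr)\le\frac{Uf+Uh}{2},\label{convex}\\
f\le Vf\le V(Vf)\le Uf\quad\text{if } V^2\subset U,\label{square}
\end{gather}
for open neighborhoods $U,V$ of $e$. For a set $A$ we have
$U\ch_A=\ch_{UA}$, where $UA=\bigcup_{u\in U'}uA$.

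\begin{defn}[\cite{GW}]\label{stable}
Fix a decreasing base $\{U_m\}$ of open neighborhoods of $e$. A set
$A\in\Xcal$ is \emph{stable} if $\bigcap_m U_mA=A$. We write $\Acal$ for
the $\sig$-algebra the stable sets generate.
\end{defn}

All bases give the same stable sets. The next lemma is the only
construction in this section.

\begin{lem}\label{insert}
For every $h\in L^\infty(\mu)$ and every open neighborhood $U$ of $e$
there is a $G$-continuous function $f$ with $h\le f\le Uh$.
\end{lem}

\begin{proof}
Choose open neighborhoods $V_n$ of $e$ with $V_0=U$ and
$V_{n+1}^2\subset V_n$. Set
$$
f_0=h,\qquad f_{n+1}=\tfrac12(f_n+V_{n+1}f_n),\qquad F_n=V_nf_n.
$$
By \eqref{convex} and \eqref{square},
$$
F_{n+1}\le\tfrac12\bigl(V_{n+1}f_n+V_{n+1}(V_{n+1}f_n)\bigr)
\le\tfrac12(V_{n+1}f_n+F_n).
$$
Compare this with the definition of $f_{n+1}$. As
$f_n\le V_{n+1}f_n\le F_n$, we get
$$
f_n\le f_{n+1}\le F_{n+1}\le F_n
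\qquad\text{and}\qquad
F_{n+1}-f_{n+1}\le\tfrac12(F_n-f_n).
$$
Thus the order intervals $[f_n,F_n]$ are nested and their lengths
$\ep_n=\|F_n-f_n\|$ tend to zero. So $f_n$ converges in norm to a
function $f$ lying in all of them, and in particular in
$[f_0,F_0]=[h,Uh]$. For $v\in V_n$,
$$
vf\le vf_n+\ep_n\le F_n+\ep_n\le f+2\ep_n.
$$
If also $v^{-1}\in V_n$, then likewise $v^{-1}f\le f+2\ep_n$, that is,
$f\le vf+2\ep_n$. Hence $\|vf-f\|\le2\ep_n$ for all
$v\in V_n\cap V_n^{-1}$, and $f$ is $G$-continuous.
\end{proof}

\begin{thm}[Glasner and Weiss]\label{main}
For every boolean action of a Polish group, $\Acal=\Dcal$.
\end{thm}

\begin{proof}
1.\
Let $A$ be stable. Lemma \ref{insert} gives $G$-continuous functions
$f_m$ with $\ch_A\le f_m\le\ch_{U_mA}$. The sets $U_mA$ decrease to $A$,
so $f_m\to\ch_A$ almost everywhere and $A\in\Dcal$.

2.\
For the converse we argue as in \cite{GW}. Let $f$ be $G$-continuous and
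$A=\{f\le t\}$. Given $\ep>0$, take $m$ with $\|uf-f\|\le\ep$ for all
$u\in U_m$. For these $u$,
$$
uA=\{uf\le t\}\subset\{f\le t+\ep\},
$$
so $A\subset U_mA\subset\{f\le t+\ep\}$. As $\ep$ is arbitrary, $A$ is
stable. Therefore $f$ is $\Acal$-measurable.
\end{proof}

\begin{rmk}
Another way to get a $G$-continuous function from a set $A$ is to take a
compatible left invariant metric $d$ and form
$\sup_g\,(1-d(g,e)/r)^+\ch_{gA}$, with $r>0$ small. This only moves the
work into the Birkhoff--Kakutani theorem \cite[9.1]{K}, which supplies
$d$. In fact the proof of Lemma \ref{insert} also proves that theorem.
It applies verbatim to left translations on $\ell^\infty(G)$, where it
gives $G$-continuous functions with $\ch_{\{e\}}\le f_m\le\ch_{U_m}$. Put
$$
d(g,g')=\sum_m2^{-m}\|gf_m-g'f_m\|.
$$
This pseudometric is left invariant, and $d(g,e)\to0$ as $g\to e$. If
$g\notin U_m$ then $(gf_m-f_m)(g)=1$, so $d(g,e)\ge2^{-m}$. Hence $d$ is
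a compatible metric.
\end{rmk}

\begin{rmk}
The conditions listed for $\{U_m\}$ in \cite{GW} include
$\bigcap_mU_m=\{e\}$ but do not say that these sets form a base. The proof
there uses that they do, and the theorem requires it. For instance, give a
countable dense subgroup $G$ of $\Aut([0,1])$ the discrete topology, and
let the $U_m$ be the traces on $G$ of a base at the identity of
$\Aut([0,1])$. Then all bounded functions are $G$-continuous. However
$U_mA=[0,1]$ whenever $\mu(A)>0$, since the action of $\Aut([0,1])$ is
whirly \cite[Section 3]{GTW}.
\end{rmk}

\section{Spatial factors and whirly actions}

We first show that $\Dcal$ is spatial. The argument is that of
\cite[Theorem 2.2]{GTW}.

\begin{prop}\label{compact}
The factor $\Dcal$ has a spatial model $(Y,\nu)$ in which $Y$ is compact
metrizable and the action is jointly continuous.
\end{prop}

\begin{proof}
The measure algebra is separable, so countably many $G$-continuous
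functions generate $\Dcal$. For each of them the map $g\mapsto gf$ is
norm continuous and thus has separable range. These orbits and the
constants generate a separable closed invariant algebra $C$ of
$G$-continuous functions.

Gelfand's theorem, applied to $C+iC$, identifies $C$ with $C(Y)$, where
$Y$ is the compact metrizable space of characters. Let $G$ act on $Y$ by
$(gy)(f)=y(g^{-1}f)$. The action is jointly continuous, since
$$
|(g'y')(f)-(gy)(f)|\le\|g'^{-1}f-g^{-1}f\|+|y'(g^{-1}f)-y(g^{-1}f)|.
$$
The functional $f\mapsto\int f\,d\mu$ is represented by an invariant
probability measure $\nu$ on $Y$. The identification $C(Y)\cong C$
preserves constants, lattice operations and integrals, and $C$ is dense in
$L^1(\Dcal,\mu)$ by the monotone class theorem. It therefore extends to an
equivariant lattice isometry of $L^1(\nu)$ onto $L^1(\Dcal,\mu)$. Its
restriction to indicator functions is the required isomorphism.
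\end{proof}

In the other direction, \cite{GTW} embeds a Borel $G$-space into a compact
one by a theorem of Becker and Kechris. Because of Theorem \ref{main} we
only have to find enough stable sets, and Vaught's transforms \cite{V}
provide them. The two properties that we use are known: these sets are
closed along orbits (compare \cite{C}), and they separate points, as in
the construction of universal actions in \cite[Section 2.6]{BK}.

\begin{prop}\label{vaught}
Every spatial factor is contained in $\Acal$.
\end{prop}

\begin{proof}
Since $U_mA$ is a countable union of translates of $A$, a set which is
stable in a factor is stable in $\Xcal$. So it suffices to show that the
Borel $\sig$-algebra of a spatial model $(Y,\nu)$ is generated by stable
sets. For $B\subset Y$ Borel and $W\subset G$ open and nonempty, let
$$
B^{*W}=\{y\in Y: gy\in B\ \text{for comeager many } g\in W\}.
$$
This set is Borel by Theorem \ref{borel}(a).

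1.\
$B^{*W}$ is stable. Suppose that for every $m$ we have $y=u_my_m$ with
$u_m\in U_m$ and $y_m\in B^{*W}$. Then $\{g:gy\notin B\}$ is meager in
each of the open sets $Wu_m^{-1}$. These countably many sets cover $W$,
because $u_m\to e$. Hence $y\in B^{*W}$.

2.\
Countably many of the sets $B^{*W}$ separate points. Take Borel sets
$B_i$, $i\in\N$, which separate points and form a family closed under
complements, and a countable base $\{W_j\}$ of nonempty open subsets of
$G$. If $y\ne z$ then $gy\ne gz$ for all $g$, so the Borel sets
$$
\{g: gy\in B_i,\ gz\notin B_i\},\qquad i\in\N,
$$
cover $G$. One of them is nonmeager and hence, having the Baire property,
is comeager in some $W_j$. Then $B_i^{*W_j}$ contains $y$ but not $z$.

Now apply Theorem \ref{borel}(b).
\end{proof}

We can now obtain the remaining assertion of \cite[Theorem 2.9]{GW},
together with \cite[Theorem 2.10]{GW}.

\begin{thm}[Glasner and Weiss]\label{spatial}
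For every boolean action of a Polish group:
\begin{enumerate}
\item
$\Acal=\Dcal$ is the largest spatial factor. In particular the action has
a spatial model iff $\Xcal=\Acal$.
\item
The action is whirly iff all its spatial factors are trivial.
\end{enumerate}
\end{thm}

\begin{proof}
1.\
Combine Theorem \ref{main} with Propositions \ref{compact} and
\ref{vaught}.

2.\
The action is whirly iff $UA=X$ for every $A$ of positive measure and
every open neighborhood $U$ of $e$. In that case the only stable sets are
$\emptyset$ and $X$, so $\Acal$ is trivial. Otherwise there are $A$ and
$U$ with $0<\mu(A)\le\mu(UA)<1$. Lemma \ref{insert} then gives a
$G$-continuous function equal to $1$ on $A$ and to $0$ off $UA$, so
$\Dcal$ is not trivial. Now use part 1.
\end{proof}

The approximation theorem \cite[Theorem 2.8]{GW}, which was a step in the
original proof, becomes a consequence.

\begin{cor}
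Each member of $\Acal$ is the limit of an increasing sequence of stable
sets.
\end{cor}

\begin{proof}
Work in the model of Proposition \ref{compact}. By regularity of $\nu$,
every Borel set is, up to a null set, an increasing union of closed sets.
A closed set has the form $\{f\le0\}$ with $f\in C(Y)$, so it is stable by
part 2 of the proof of Theorem \ref{main}.
\end{proof}

Finally we recover \cite[Theorem 2.11]{GW}. Following Gromov and Milman
\cite{GM}, call $G$ a \emph{L\'evy group} if it has compact subgroups
$K_1\subset K_2\subset\cdots$ with dense union whose Haar probability
measures $m_n$ concentrate. This means that $m_n(UE_n\cap K_n)\to1$ for
every open neighborhood $U$ of $e$ and all Borel sets $E_n\subset K_n$
with $\liminf m_n(E_n)>0$. The averaging argument below is that of
\cite[Theorem 1.1]{GTW}.

\begin{thm}[Glasner and Weiss]
If $G$ is a L\'evy group, then all its ergodic boolean actions are whirly.
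\end{thm}

\begin{proof}
Let $(Y,\nu)$ be as in Proposition \ref{compact} and let $f\in C(Y)$.
For $y\in Y$ the bounded function $\phi(k)=f(ky)$ satisfies
$|\phi(uk)-\phi(k)|\le\|uf-f\|$. Let $c_n$ be a median of $\phi$ for
$m_n$. Concentration, applied to the subsets $\{\phi\le c_n\}$ and
$\{\phi\ge c_n\}$ of $K_n$, gives $m_n\{|\phi-c_n|>\ep\}\to0$ for every
$\ep>0$. Thus the variance of $\phi$ under $m_n$ tends to zero.

The function $Q_nf(y)=\int f(ky)\,dm_n(k)$ is $K_n$-invariant. By the
invariance of $\nu$ and bounded convergence,
$$
\|f-Q_nf\|_2^2=\iint|f(ky)-Q_nf(y)|^2\,dm_n(k)\,d\nu(y)\to0.
$$
So $f$, as an element of $L^2(\nu)$, is fixed by every $K_j$ and hence by
$G$. By ergodicity it is constant. Therefore $\Dcal$ is trivial, and
Theorem \ref{spatial} shows that the action is whirly.
\end{proof}

\begin{rmk}
The statement of Lemma \ref{insert} is of a classical kind. It is a
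relative of Urysohn's lemma, of the Kat\v{e}tov--Tong insertion theorem,
and of the insertion theorems for uniform spaces \cite{PV} and uniform
locales \cite{AA}. Geometrically decreasing corrections are familiar from
the proof of Tietze's theorem, and the proof of Urysohn's lemma in the Lean
library mathlib takes midpoints of functions along a binary tree. What we
contribute is the single recursion in the proof of the lemma and its use
for boolean actions. We have not seen this recursion elsewhere, though
something so elementary may have been noticed in general topology.
\end{rmk}

\end{document}
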